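# The formula complexity of model-checking conjunctive queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conjunctive query of tree-depth $d$ can be evaluated by a recursion that stores $d$ elements at a time. On structures with $n$ elements, this recursion unfolds to a bounded-depth formula of size $O(n^d)$. We show that the exponent is nearly optimal for every query. Precisely, for every pattern graph $G$, formulas of depth $o(\log n)$ for colored $G$-subgraph isomorphism have size $n^{\Omega(\mathrm{td}(G)/\log^{3/2}\mathrm{tw}(G))}$. For such formulas, this proves the tree-depth conjecture of Kush and Rossman up to a polylogarithmic factor in the exponent. Their lower bound had exponent $\tilde\Omega(\mathrm{td}(G)^{1/3})$. It follows that no first-order rewriting of a conjunctive query, even with arbitrary built-in relations, has quantifier rank substantially below the tree-depth. The proof rests on a new family of obstructions to small tree-depth.

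## 1. Introduction

Model-checking a conjunctive query $\varphi$ means deciding whether it holds in a given finite structure. Queries are usually small and structures large, so one fixes $\varphi$ and asks how the required resources grow with the number $n$ of elements.

The standard algorithms are governed by two parameters of the primal graph $G$ of the core of $\varphi$. Dynamic programming takes time $n^{\mathrm{tw}(G)+O(1)}$, where $\mathrm{tw}$ is tree-width. Recursive evaluation takes space $O(\mathrm{td}(G)\log n)$, where $\mathrm{td}$ is tree-depth, because $\varphi$ can be written with quantifier rank $\mathrm{td}(G)$.

There is strong evidence that the first algorithm is close to optimal. Grohe [Gro07] showed that, for bounded arity and under a standard assumption, bounded tree-width characterizes the tractable classes of queries. Marx [Mar10] excluded exponents $o(\mathrm{tw}/\log\mathrm{tw})$ under the Exponential Time Hypothesis. Li, Razborov and Rossman [LRR17] proved the corresponding bound unconditionally for bounded-depth circuits.

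Less is known about the second algorithm. By work of H. Chen and Müller [CM15], a decidable class of conjunctive queries of bounded arity can be model-checked in parameterized logarithmic space exactly if it has bounded tree-depth, unless $\mathrm{PATH}=\text{para-L}$. Y. Chen, Elberfeld and Müller [CEM19] showed that this collapse would improve Savitch's Theorem, and proposed a wider study of the space-optimality of natural algorithms. These results distinguish bounded from unbounded tree-depth. Our central question is quantitative: for an individual query, can one do much better than its tree-depth?

An unconditional space lower bound that grows with the query would separate L from NP. The counterpart of space for which lower bounds are accessible is the logarithm of formula size. Like the recursion, a formula recomputes a value whenever it needs it, and a formula of size $s$ can be evaluated in space $O(\log s)$.

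Let $G$ be a nonempty graph without isolated vertices. The Boolean function $\mathrm{SUB}_n(G)$ has $n^2$ variables for each edge of $G$ and is defined by
$$\mathrm{SUB}_n(G)=\bigvee_{a:V(G)\to[n]}\ \bigwedge_{uv\in E(G)}X_{(u,a(u)),(v,a(v))}.$$
It has bounded-depth formulas of size $O(n^{\mathrm{td}(G)})$. Kush and Rossman [KR23] conjecture that formulas need size $n^{\Omega(\mathrm{td}(G))}$; see also [Ros18b].

For formulas of small depth, Rossman [Ros18a] proved this for paths, and Kush and Rossman proved it for complete binary trees. For general $G$ they obtained the exponent $\tilde\Omega(\mathrm{td}(G)^{1/3})$. Their proof uses the fact that large tree-depth forces large tree-width, a long path, or a large binary tree minor [KR18, CNP21]. An example in [CNP21] shows that this trichotomy cannot give more than $\mathrm{td}(G)^{1/2}$.

**Our contributions.** Our main result determines the exponent, for every graph, up to a factor polylogarithmic in its tree-width.

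**Theorem 1.1.** *There is an absolute constant $c>0$ with the following property. For every nonempty graph $G$ without isolated vertices there is $\varepsilon>0$ such that, for all large $n$, every formula of depth at most $\varepsilon\log n$ computing $\mathrm{SUB}_n(G)$ has size at least*
$$n^{\,c\,\mathrm{td}(G)/\log^{3/2}(\mathrm{tw}(G)+2)}.$$

The formulas may use negations and unbounded fan-in. Removing the depth restriction, already for paths, would separate $\mathrm{NC}^1$ from NL.

The recursive model-checker stores one element per nested quantifier, so one may try to save space by first rewriting the query. This cannot help much, even if the rewriting uses order, arithmetic, or any other built-in relations.

**Theorem 1.2.** *Let $\varphi$ be a conjunctive query whose core has primal graph $G$, with $\mathrm{td}(G)\ge2$. Every first-order sentence that defines $\varphi$ with built-in relations has quantifier rank at least $c\,\mathrm{td}(G)/\log^{3/2}(\mathrm{tw}(G)+2)$.*

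Without built-in relations, the optimal rank is exactly the tree-depth [Ros25].

To prove Theorem 1.1 we replace paths and trees by weighted graphs called *$W$-networks*. A network of rank $r$ is built in $r$ recursive levels from highly connected pieces of width $W$. We show that its formula complexity has exponent $\Omega(Wr)$, and that networks account for nearly all of the tree-depth of any graph.

**Theorem 1.3.** *For every graph $G$ of sufficiently large tree-depth there are $W,r\geq 1$ with*
$$Wr=\Omega\big(\mathrm{td}(G)/\log(\mathrm{tw}(G)+2)\big)$$
*such that some $W$-network of rank $r$ embeds in $G$ with load $O\big(\sqrt{\log(\mathrm{tw}(G)+2)}\big)$.*

The lower bound for networks builds on Rossman's pathset method [Ros18a, Ros18b, KR23]. Planted solutions, join trees, and the geometric mean of two estimates in Section 5.2 come from there. We add a density bound that holds conditionally on arbitrary sets of vertices, and a way to exploit it in networks (Lemma 3.5). Reductions by low-load embeddings go back to [Mar10]. Our use of sets with well-linked boundary is inspired by Chekuri and Chuzhoy [CC16], and an induction on the largest obstruction appears in [CNP21].

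## 2. Preliminaries

We write $[n]=\{1,\dots,n\}$, and logarithms have base 2. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, except that in bounds involving $n$ or $q$ they may depend on the fixed graph or query.

### 2.1. Graphs

For a set $T$ of vertices of $G$, let $N(T)$ be the set of vertices outside $T$ with a neighbour in $T$, and let $N[T]=T\cup N(T)$. Components and tree-depth of $T$ refer to the induced subgraph $G[T]$, and $\mathrm{td}(\emptyset)=0$. We use three properties of tree-depth:

- it is monotone under inclusion;
- $\mathrm{td}(T\setminus X)\ge\mathrm{td}(T)-|X|$;
- some component of $T$, called a *deepest component*, has tree-depth $\mathrm{td}(T)$.

The deepest component of $\emptyset$ is $\emptyset$. Of tree-width we use the separator property: for every $Z\subseteq V(G)$ there is a set $X$ of at most $\mathrm{tw}(G)+1$ vertices such that $G-X$ splits into two non-adjacent parts, each containing at most $2|Z|/3$ vertices of $Z$.

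Paths and walks may consist of one vertex, and families of walks may have repetitions. The *congestion* of a family is the largest number of its walks that share a vertex. In Menger's Theorem, disjoint means vertex-disjoint, and separators may contain end vertices.

A *weighted graph* $\Gamma$ is a loopless multigraph with positive rational edge weights. We write $\partial_\Gamma(F)$ for the total weight of its edges with exactly one end in $F$. Note that $\partial_\Gamma(F\setminus F')\le\partial_\Gamma(F)+\partial_\Gamma(F')$.

An *embedding* of $\Gamma$ in $G$ maps vertices to vertices, not necessarily injectively, and maps each edge to a walk between the images of its ends. Its *load* is the maximum, over $u\in V(G)$, of the total weight of the edges whose walks contain $u$.

We need the theorem of Arora, Rao and Vazirani in its average-distortion form.

**Theorem 2.1** ([ARV09]; see also [FHL08])**.** *For every $\ell_1$-pseudometric $d$ on $k$ points there is a real-valued 1-Lipschitz map $\pi$ with*
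$$\sum_{x,y}d(x,y)\le O\big(\sqrt{\log 2k}\big)\sum_{x,y}|\pi(x)-\pi(y)|.$$

### 2.2. Formulas

A *formula* is a tree of AND and OR gates of unbounded fan-in whose leaves are literals or constants. Its *size* is the number of leaves.

A *$p$-random restriction* treats the variables independently. It leaves a variable free with probability $p$ and otherwise sets it to a uniformly random bit. We use the following switching lemma of Harsha, Molli and Shankar.

**Theorem 2.2** ([HMS23])**.** *There is a constant $c_1$ such that the following holds for all $d,\ell\ge1$. After a $p$-random restriction, a formula of depth at most $d+1$ and size at most $s$ has decision-tree depth at least $\ell$ with probability at most*
$$\Big(p\cdot\big(c_1(1+\tfrac{\log s}{d})\big)^d\Big)^\ell.$$

### 2.3. Queries

A conjunctive query $\varphi$ states that a fixed finite relational structure $\mathbf A$ has a homomorphism to the input. We may take $\mathbf A$ to be a *core*, which means that all its endomorphisms are automorphisms. Its *primal graph* joins two distinct elements if they occur in a common tuple.

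A first-order sentence $\psi$ with additional relation symbols *defines $\varphi$ with built-in relations* if, for each $N$, these symbols have an interpretation on $[N]$ under which $\psi$ and $\varphi$ agree on all structures with universe $[N]$.

## 3. Networks

In this section we define networks and prove the combinatorial lemma behind the lower bound. Throughout the paper, $m:=70$.

### 3.1. Definitions

Fix an integer $W\ge1$. A *hub* is a weighted graph $H$ with $2W$ distinguished vertices, its *terminals*, such that every set $F$ satisfies
$$\partial_H(F)\ge 4mW\min\{f_H(F),\,1-f_H(F)\}.\tag{1}$$
Here $f_H(F)$ is the fraction of the terminals that lie in $F$. A *link of width* $w\in[W]$ between two hubs consists of $w$ edges of weight 1 between their terminals.

**Definition 3.1.** A *$W$-network of rank 1* is a single hub, called its *top hub*. A *$W$-network of rank $r+1$* starts from a disjoint union of at most $m$ hubs, its *top hubs*, and $W$-networks $\Gamma_1,\dots,\Gamma_k$ of rank $r$, its *children*. New links are added subject to the following conditions.

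- **(N1)** Each new link joins a top hub to another top hub or to a top hub of a child. Each child receives one or two new links.
- **(N2)** If $w_i$ is the largest width of a new link at $\Gamma_i$, then $\sum_iw_i\ge16W$.
- **(N3)** Any two top hubs are connected by a chain of links of width $W$, which may run through children.
- **(N4)** No terminal lies on more than $m$ link edges.

**Example 3.2.** Top hubs and children may alternate along a line, joined by links of width $W$. This gives a thick path. At the other extreme, a single top hub may have $16W$ children, each attached by one edge.

The *subnetworks* of $\Gamma$ are $\Gamma$, its children, their children, and so on. By (N1), the edges leaving a subnetwork have total weight at most $2W$.

Each network carries a probability measure $\mu_\Gamma$ on its vertices. In rank 1 it is uniform on the terminals. Otherwise
$$\mu_\Gamma=\frac{\sum_iw_i\,\mu_{\Gamma_i}}{\sum_iw_i}.$$
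Thus, for $j$ less than the rank, $\mu_\Gamma$ is a convex combination of the measures of the subnetworks $j$ levels down, with coefficients at most $2^{-j}$.

### 3.2. Observations

**Lemma 3.3.** *Let $\Gamma$ be a $W$-network and $F$ a set of vertices.*

1. *If $f_H(F)\le1/2$ for every top hub $H$, then $\partial_\Gamma(F)\ge16W\mu_\Gamma(F)$.*
2. *If $f_H(F)\le1/2$ for some top hub $H$, then $\partial_\Gamma(F)\ge W\mu_\Gamma(F)$.*
3. *In all cases, $\partial_\Gamma(F)\ge W\min\{\mu_\Gamma(F),1-\mu_\Gamma(F)\}$.*

*Proof.* Write $f_H=f_H(F)$. Call a hub *full* if $f_H>1/2$, and call a link *mixed* if exactly one of its hubs is full. The *minority terminals* of a hub are those outside $F$ if it is full, and those in $F$ otherwise.

Every edge of a mixed link is cut by $F$ or ends at a minority terminal. By (N4), at most $2mW\min\{f_H,1-f_H\}$ link edges end at minority terminals of $H$. Hence (1) gives
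$$\partial_\Gamma(F)\ \ge\ \sum_{\text{mixed links}}\text{width}\ +\ 16W\sum_{\text{hubs }H}\min\{f_H,1-f_H\}.$$
We prove statements 1 and 2 for the right-hand side, by induction on the rank. In rank 1 both are clear.

In higher rank, suppose that no top hub is full, and consider a new link of width $w_i$ at $\Gamma_i$. Either it is mixed, or statement 2 applies to $\Gamma_i$. In both cases the link and the child together contribute at least $w_i\mu_{\Gamma_i}(F)$. Summing over $i$ and using (N2) proves statement 1. If some but not all top hubs are full, (N3) gives a mixed link of width $W$. This proves statement 2.

Statement 3 follows by applying statement 2 to $F$ or its complement. ∎

For the rest of this section, fix a $W$-network $\Gamma$ with vertex set $V$ and write $\partial=\partial_\Gamma$. A set $P$ is *good of rank $\rho$* if there is a subnetwork $\Gamma'$ of rank $\rho$ with
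$$P\subseteq V(\Gamma'),\qquad\mu_{\Gamma'}(P)\ge1/2,\qquad\partial(P)\le3W.$$

**Lemma 3.4.** *Let $\Gamma'$ be a subnetwork of rank $\rho$. Suppose that $\mu_{\Gamma'}(Q)\ge a>0$ and $\partial(Q)\le\beta W$. If $0\le j<\rho$ and $2^j>4\beta/a^2$, then $Q$ contains a good set of rank $\rho-j$.*

*Proof.* Consider the subnetworks $\Gamma''$ that lie $j$ levels below $\Gamma'$ and satisfy $\mu_{\Gamma''}(Q)\ge a/2$. Their coefficients in $\mu_{\Gamma'}$ sum to at least $a/2$, so there are at least $2^ja/2$ of them. As they are disjoint, one of them has
$$\partial_{\Gamma''}(Q)\le \frac{2\beta W}{2^ja}<\frac{aW}{2}.$$
Lemma 3.3(3) then forces $\mu_{\Gamma''}(Q)>1-a/2\geq 1/2$. Moreover, $\partial(Q\cap V(\Gamma''))\le\partial_{\Gamma''}(Q)+2W\le3W$. ∎

### 3.3. Join trees

A *join tree* is a rooted binary tree whose nodes $D$ are labelled by nonempty sets $F_D\subseteq V$. Leaves are labelled by singletons. The label of an inner node is the union of the labels of its two children and differs from both. There are finitely many join trees. We identify a node with the subtree rooted at it.

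For a set $P$ and a node $C$, put
$$\sigma_P(C):=\max_{V\setminus P\,\subseteq\,U\subseteq V}\big(\partial(U\cup F_C)-\partial(U)\big).$$
In Section 5 this quantity measures how rarely a gate can depend on all of $F_C$. The next lemma finds a place where it is large, above two disjoint good sets of nearly the original rank.

**Lemma 3.5.** *There is an absolute constant $c_0\in(0,1)$ such that the following holds. Let $P$ be good of rank $\rho$, and let $A$ be a join tree with $P\subseteq F_A$. Then there are a node $D$ of $A$ and an integer $j\ge1$ such that:*

1. *$\sigma_P(C)\ge c_0jW$, where $C$ is $D$ or a child of $D$;*
2. *if $j<\rho$, then $D$ has a descendant $D'$ such that both $P\cap F_{D'}$ and $(P\cap F_D)\setminus F_{D'}$ contain good sets of rank $\rho-j$.*

*Proof.* Let $\Gamma'$ witness that $P$ is good, and let $\mu=\mu_{\Gamma'}$. Put
$$a(D):=\mu(P\cap F_D),\qquad\beta(D):=\partial(P\setminus F_D)/W,\qquad M:=\max_D a(D)\beta(D).$$
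Taking $U=V\setminus P$ in the definition of $\sigma_P$ gives
$$\sigma_P(D)\ge(\beta(D)-3)W.\tag{2}$$

For a node $D$ with $a:=a(D)>0$, let $j(D)$ be the least $j$ with $2^j>144(M+1)/a^3$. We first show that statement 2 holds for every such $D$ and $j=j(D)$.

If $j<\rho$, every vertex has measure at most $2^{-j}<a/3$. Descending from $D$, always to a child with the larger value of $a(\cdot)$, we therefore reach a node $D'$ with $a/3\le a(D')\le2a/3$. The two sets in statement 2 have measure at least $a/3$. They equal $P\setminus(P\setminus F_{D'})$ and $(P\setminus F_{D'})\setminus(P\setminus F_D)$. Since $\beta(D)\le M/a$ and $\beta(D')\le3M/a$, both have boundary at most $4(M+1)W/a$. Lemma 3.4 applies to both.

It remains to choose $D$ so that statement 1 holds.

*Case $M\ge6$.* Let $D$ attain $M$ and put $\beta=\beta(D)$. Then $M\le\beta$ and $1/a(D)\le\beta$, so $j(D)=O(\log\beta)$. By (2), $\sigma_P(D)\ge\beta W/2$, as required.

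*Case $M<6$.* Call $D$ *big* if $a(D)\ge1/(4m)$. For big nodes, $j(D)$ is bounded by an absolute constant. So it suffices to find a child $C$ of a big node with $\sigma_P(C)\ge W/m$. Assume that there is none.

By (2), every child $C$ of a big node has $\partial(P\setminus F_C)<4W$. By (1), $f_H(P\setminus F_C)\notin[1/4,3/4]$ for every hub $H$. For the same reason, $f_H(P)\notin[1/4,3/4]$.

Let $H$ be a top hub of $\Gamma'$ with $f_H(P)>3/4$. Say that a node $D$ *covers* $H$ if $f_H(P\setminus F_D)<1/4$. The label of such a node contains more than $W$ terminals, so the node is not a leaf. If a big node covers $H$, then so does one of its children. Otherwise both children $C$ would have $f_H(P\setminus F_C)>3/4$, and the two sets $P\setminus F_C$ would share more than half of the terminals. The root is big and covers $H$. Descending from it, we find a node $C_H$ that covers $H$, is not big, and has a big parent.

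Let $U$ be the union of $V\setminus P$ and the at most $m$ sets $F_{C_H}$. Adding these sets one at a time shows that $\partial(U)<3W+W=4W$.

On the other hand, $f_H(V\setminus U)<1/4$ for every top hub $H$ of $\Gamma'$, and $\mu(V\setminus U)\ge1/2-m/(4m)=1/4$. Lemma 3.3(1), applied to $\Gamma'$, gives $\partial(U)=\partial(V\setminus U)\ge4W$. This is a contradiction. ∎

## 4. Tree-depth and networks

In this section we prove Theorem 1.3. Fix a graph $G$. Section 4.1 introduces the vertex sets that will serve as hubs. Section 4.2 shows that large tree-depth forces a deeply nested system of such sets, and Section 4.3 turns this system into a network.

### 4.1. Linked sets

Call $T\subseteq V(G)$ *linked* if the following holds for all $X\subseteq T$ and $A,A'\subseteq N(T)$: if no component of $T\setminus X$ has both a neighbour in $A$ and a neighbour in $A'$, then $\min\{|A|,|A'|\}\le2|X|$.

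Apply the separator property to $Z=N(T)$. Each of the two parts contains at least $|Z|/3-|X|$ vertices of $Z$. Hence every linked set satisfies
$$|N(T)|\le9(\mathrm{tw}(G)+1).\tag{3}$$

For $\lambda\ge1$, define
$$h_\lambda(T):=\mathrm{td}(T)-\lambda|N(T)|.$$
Call $T$ *$\lambda$-lean* if no subset of $T$ has a larger value of $h_\lambda$. Every set has a $\lambda$-lean subset, possibly empty, whose value is at least as large. If $T'$ is a deepest component of $T\setminus X$, then $N(T')\subseteq N(T)\cup X$, so
$$h_\lambda(T')\ge h_\lambda(T)-(\lambda+1)|X|.\tag{4}$$

**Lemma 4.1.** *Every $\lambda$-lean set is linked.*

*Proof.* Take $X,A,A'$ as in the definition. A deepest component $T'$ of $T\setminus X$ has no neighbour in one of the two sets, say in $A$. Then (4) improves by $\lambda|A|$. Leanness gives $\lambda|A|\le(\lambda+1)|X|\le 2\lambda|X|$. ∎

**Lemma 4.2.** *Let $T$ be linked. Let $A,A'$ be multisets over $N(T)$ of equal size, with multiplicities at most $t$. Then the members of $A$ can be paired with those of $A'$ by walks with inner vertices in $T$ and congestion at most $2t$.*

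*Proof.* Consider the flow problem in which $A$ supplies and $A'$ absorbs according to multiplicity, and each vertex of $T$ has capacity $2t$. A cut consists of a set $X\subseteq T$ and some supplies and demands. Let $A_0$ and $A_0'$ be the sets of vertices whose supply, respectively demand, is not cut. By linkedness one of them, say $A_0$, has size at most $2|X|$. So the cut has capacity at least $|A|-t|A_0|+2t|X|\ge|A|$. An integral maximum flow gives the walks. ∎

**Lemma 4.3.** *Let $T$ be linked, and let $Z\subseteq N(T)$ have size $W$. Then some hub embeds in $G[T\cup Z]$ with load $O(\sqrt{\log2W})$, with two terminals mapped to each vertex of $Z$.*

*Proof.* Let $J=G[T\cup Z]$. We first find nonnegative rational weights on the edges of $J$, with weighted degrees $O(\sqrt{\log2W})$, such that every set $F$ has boundary at least $|Z\cap F|\,|Z\setminus F|/W$.

By linear programming duality it suffices to show the following. Let $d$ be a nonnegative combination of cut pseudometrics on $V(J)$, and let $g\ge0$ satisfy $d(u,v)\le g(u)+g(v)$ for all edges $uv$. Then
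$$\frac1W\sum_{\{z,z'\}\subseteq Z}d(z,z')\le O\big(\sqrt{\log2W}\big)\sum_vg(v).$$

Take $\pi$ from Theorem 2.1 for the points of $Z$, and extend it to a 1-Lipschitz map on $V(J)$. For real $t$, let $X_t=\{v:|\pi(v)-t|\le g(v)\}$. No edge of $J-X_t$ joins a vertex with $\pi\le t$ to one with $\pi>t$. By linkedness, one of these two sides contains at most $2|X_t\cap T|+|X_t\cap Z|\le2|X_t|$ vertices of $Z$. Hence
$$\sum_{\{z,z'\}\subseteq Z}|\pi(z)-\pi(z')|\le\int2W|X_t|\,dt=4W\sum_vg(v),$$
and the required inequality follows.

Now multiply the weights by $8m$, and attach two new terminals to each $z\in Z$ by edges of weight $2m$. If $F$ contains $a$ vertices of $Z$ and $t$ terminals, its boundary is at least
$$4m\min\{a,W-a\}+2m|t-2a|\ge2m\min\{t,2W-t\}.$$
This is (1). ∎

### 4.2. Cells

A *$W$-cell* is a pair $(S,B)$ where $S$ is linked, $B\subseteq N(S)$ and $|B|\ge W$. It *lies in* $Q$ if $S\cup B\subseteq Q$. Cells $(T_i,B_i)$ are *separate* if the sets $T_i\cup B_i$ are pairwise disjoint and no edge joins two different sets $T_i$. Let $\kappa:=9600$.

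**Definition 4.4.** Every $W$-cell has rank 1. A $W$-cell $(S,B)$ has rank $r+1$ if there are separate $W$-cells $(T_1,B_1),\dots,(T_k,B_k)$ of rank $r$ lying in $S$ such that one of the following holds. All walks are in $G[S\cup B]$.

- **(Series)** We have $k=m$, and for each $i$ there are $W$ walks from $B$ to $N(T_i)$ with congestion at most $\kappa$.
- **(Parallel)** There is a $W$-cell $(H,B_H)$ lying in $S\cup B$, with $N[H]$ disjoint from every $T_i$, and there are $W$ disjoint paths from $B$ to $N(H)$. Moreover, for each $i$ there are $w_i\le W$ walks from $N(H)$ to $N(T_i)$, where $\sum_iw_i\ge200W$. These walks avoid $T_1\cup\dots\cup T_k$ and together have congestion at most $\kappa$.

Let $r_W(Q)$ be the largest rank of a $W$-cell lying in $Q$, or 0 if there is none. Put
$$\Psi(Q):=\sum_{W\in\{1,2,4,\dots\}}W\,r_W(Q).$$

**Proposition 4.5.** $\mathrm{td}(G)=O(\Psi(V(G))+1)$.

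The idea is to choose a lean set and a width $W$ comparable to its boundary. Either we can lower $r_W$ at a cost of $O(W)$ in the potential $h_\lambda$, or cells of maximum rank are so plentiful that they form a cell of larger rank.

*Proof.* Set $\lambda=10m$, $C_1=3m(\lambda+1)$ and $C_2=8C_1+\lambda+1$. Write $h=h_\lambda$, and say lean for $\lambda$-lean. We show by induction on $|Q|$ that
$$h(Q)\le C_2(\Psi(Q)+1).$$
For $Q=V(G)$ this is the proposition. By passing to a deepest component, we may assume that $Q$ is connected. We may also assume that $h(Q)>\lambda+1$.

*Choosing the width.* Applying (4) with $|X|=1$, we see that $Q$ has a nonempty lean proper subset of value at least $h(Q)-\lambda-1$. Among all nonempty lean proper subsets, choose $S$ to maximize
$$h(S)+C_1|N(S)\cap Q|.$$
Let $B=N(S)\cap Q$ and $b=|B|\ge1$. Let $W$ be the largest power of two with $W\le\max\{1,b/2\}$. Then $b<4W$, and $(S,B)$ is a $W$-cell lying in $Q$. Put $r=r_W(Q)\ge1$.

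Call $S'\subseteq S$ *high* if it is lean and $h(S')\ge h(S)-C_1b$. If some high $S'$ has $r_W(S')<r$, then $\Psi(S')\le\Psi(Q)-W$. In that case the induction hypothesis gives
$$h(Q)\le h(S')+2C_1b+\lambda+1\le C_2(\Psi(S')+1)+C_2W\le C_2(\Psi(Q)+1).$$

So assume that a $W$-cell of rank $r$ lies in every high set. We derive a contradiction by showing that $(S,B)$ has rank $r+1$.

High sets are now nonempty, so the choice of $S$ gives $|N(S')\cap Q|\le2b$ for each high $S'$. A deepest component of a high set is high, so inclusion-minimal high sets are connected. Also $\mathrm{td}(S)\ge\lambda b$, because $h(S)\ge h(\emptyset)=0$.

Let $G'=G[S\cup B]$. All paths and separators below are taken in $G'$. If $R$ is a component of $G'-Y$, then
$$N(R\cap S)\subseteq(N(S)\setminus B)\cup(B\cap R)\cup Y.$$
Since $S$ is lean, this implies
$$|B\setminus R|\le|Y|+\frac{\mathrm{td}(S)-\mathrm{td}(R\cap S)}{\lambda}.\tag{5}$$

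*The series case.* Call a $W$-cell $(T,B_T)$ of rank $r$ lying in $S$ *thick* if there are at least $W/\kappa$ disjoint paths from $B$ to $N(T)$. Otherwise call it *thin*. For a thin cell, Menger's Theorem gives a set $Y_T$ with $|Y_T|<W/\kappa$ that separates $B$ from $N(T)$, and hence from $N[T]$.

Take a maximal family $S_1,\dots,S_k$ of pairwise disjoint and non-adjacent minimal high sets, each containing a thick cell. If $k\ge m$, repeating paths $\kappa$ times establishes (Series). Assume therefore that $k<m$.

**Claim.** If $|Y|\le b/2$, then some thin cell lies in a component of $G'-Y$ that meets $B$.

Let $X$ consist of the sets $N(S_i)\cap S$ and one vertex from each $S_i$. Then $|X\cup Y|\le3mb$. Let $R_0$ be a deepest component of $S\setminus(X\cup Y)$. By (5), the component of $G'-Y$ containing $R_0$ misses at most $b/2+3mb/\lambda<b$ vertices of $B$.

By (4), $R_0$ contains a high set, and hence a minimal high set $S'$. This set is connected and avoids $X$. If it met or were adjacent to some $S_i$, it would be a proper subset of $S_i$, which is impossible. By maximality of the family, $S'$ contains no thick cell. So it contains a thin one, and the claim follows.

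For $Y=\emptyset$, the claim gives a thin cell that is reachable from $B$. Hence $W>\kappa$, and in particular $W\le b/2$.

*Collecting thin cells.* We build a family of thin cells $(T_i,B_i)$, starting with the empty family. Let $U=V(G')\cap\bigcup_iN[T_i]$, and let $Y$ be a smallest set separating $B$ from $U$. As long as $|Y|<W/4$, add a cell given by the claim.

The new cell avoids $U$, so the cells stay separate and the process terminates. Each step increases $|Y|$ by less than $W/\kappa$. At the end,
$$W/4\le|Y|\le W/2.$$
In particular, there are at least $W/4$ disjoint paths from $B$ to $U$.

*The parallel case.* By (5), a deepest component of $S\setminus Y$ is reachable from $B$ in $G'-Y$, so it avoids $U$. By (4), it contains a 1-lean set $H$ with $h_1(H)\ge h_1(S)-W$. Then $H$ is linked, and $N[H]$ is disjoint from every $T_i$.

Put $x=\mathrm{td}(S)-\mathrm{td}(H)$ and $y=|N(S)|-|N(H)|$. We have $x\le y+W$ by the choice of $H$, and $\lambda y\le x$ because $S$ is lean. Hence $x\le2W$.

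Let $Y'$ be any set with $|Y'|<W$. Then $\mathrm{td}(H\setminus Y')\ge\mathrm{td}(S)-3W>0$. Let $R$ be the component of $G'-Y'$ containing a deepest component of $H\setminus Y'$. By (5),
$$|B\setminus R|\le|Y'|+W/8.$$
This has two consequences.

First, $R$ meets $B$, since $b\ge2W$. By Menger's Theorem there are $W$ disjoint paths from $B$ to $H$. Stop each at its first vertex in $N(H)$, and let $B_H$ be the set of these vertices. Then $(H,B_H)$ is a $W$-cell.

Second, if $|Y'|<W/16$, then $|B\setminus R|+|Y'|<W/4$. So one of the disjoint paths from $B$ to $U$ starts in $R$ and avoids $Y'$. By Menger's Theorem there are at least $W/16$ disjoint paths from $H$ to $U$. Stop each at its first vertex in $U$, and remove its initial part inside $H$. It now runs from $N(H)$ to some $N(T_i)$ and avoids all the sets $T_j$. Assign it to one such $i$.

At most $3W/\kappa$ paths are assigned to any $i$. Otherwise more than $2|Y_{T_i}|$ of them avoid $Y_{T_i}$. So do more than $2|Y_{T_i}|$ of the $W$ paths from $B$ to $N(H)$. As $H$ is linked, a component of $H\setminus Y_{T_i}$ connects a path of the first kind to one of the second. This gives a walk from $B$ to $N(T_i)$ avoiding $Y_{T_i}$, which is impossible.

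Finally, repeat each assigned path $\kappa/3$ times. Every $i$ receives at most $W$ walks, and there are at least $\kappa W/48=200W$ in total. This establishes (Parallel) and completes the proof. ∎

### 4.3. Proof of Theorem 1.3

The walks in Definition 4.4 may run through the subcells. If we used them as they are, the load could grow with the rank. We prevent this by giving up some subcells and routing through those instead.

**Proposition 4.6.** *If $G$ has a $W$-cell of rank $r$, then some $W$-network of rank $r$ embeds in $G$ with load $O(\sqrt{\log2W})$.*

*Proof.* Each hub will be placed at a $W$-cell. Until the last step, an edge of a link is represented by a walk between the neighbourhoods $N(T)$ and $N(T')$ of the two cells concerned.

Let $\kappa'=4m^3\kappa$. A *port of width* $w\le W$ of a cell $(S,B)$ is a multiset of $mw$ vertices of $N(S)$ with multiplicities at most $\kappa'$.

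We describe a recursive procedure. It receives a cell, a rank of that cell, and at most two ports. It returns a network of this rank. For each port of width $w$, it also selects $w$ of the $mw$ members and leads them by walks to one top hub. The first call has no ports.

For rank 1, place a hub at the cell itself and use trivial walks. For higher rank, there are two cases.

*(Series.)* For $i\ne j$, take $m^3$ copies of the walks from $B$ to $N(T_i)$ and of those from $B$ to $N(T_j)$. Join their starting vertices through $S$ by Lemma 4.2. This gives $m^3W$ walks from $N(T_i)$ to $N(T_j)$ with congestion at most $\kappa'$.

Define a graph on $[m]$ in which $i$ and $j$ are adjacent if $G[S\cup B]$ has $mW$ walks from $N(T_i)$ to $N(T_j)$ that have congestion at most $\kappa'$ and avoid $T_1\cup\dots\cup T_m$. This graph is connected. To see this, let $\emptyset\ne I\subsetneq[m]$, and take the $m^3W$ walks for some $i\in I$ and $j\notin I$. In each, choose a shortest subwalk from $\bigcup_{l\in I}N(T_l)$ to $\bigcup_{l\notin I}N(T_l)$. As the cells are separate, this subwalk avoids every $T_l$. At least $mW$ of the subwalks belong to the same pair of indices. Fix a spanning tree of the graph.

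For a port of width $w$, use Lemma 4.2 to join its members through $S$ to $mw$ of the walks in $m$ copies of the family from $B$ to $N(T_1)$. Stop each resulting walk at its first vertex in $\bigcup_iN(T_i)$. Some $w$ of them end in the same $N(T_i)$. Keep these walks and mark $i$.

More than $m/2$ vertices of the tree have degree at most two, and at most two vertices are marked. So we can choose 16 pairwise non-adjacent unmarked vertices of degree at most two. Their cells are *retained*. Place top hubs at all the other cells.

For a tree edge between two top hubs, use $W$ of its $mW$ walks. For a tree edge at a retained cell, the ends of its walks form a port of width $W$. The recursive call on that cell prolongs $W$ of them to a top hub of the child. Thus every tree edge becomes a link of width $W$. Conditions (N1) and (N2) hold, and (N3) follows from (N3) for the children.

*(Parallel.)* Place the only top hub at $(H,B_H)$. Call the $w_i$ walks between $N(H)$ and $N(T_i)$ the *spokes* of $i$. Use Lemma 4.2 and copies of the paths from $B$ to $N(H)$ to lead all members of the ports to $N(H)$. This gives at most $2mW$ walks.

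Process these walks one at a time. Stop a walk at its first vertex that lies in $N(T_i)$ for an index $i$ with an unclaimed spoke, and let it claim one such spoke. If there is no such vertex, leave the walk unchanged. Call $i$ *exhausted* if all its spokes are claimed at the end. The processed walks enter $T_i$ only if $i$ is exhausted.

The indices that are not exhausted have $\sum w_i\ge200W-2mW=60W$. Among them, form three disjoint groups, each with $16W\le\sum w_i\le17W$. For each port, at most one group receives more than half of its walks. Choose a group that receives at most half of the walks of each port, and *retain* its cells.

For each port of width $w$, keep $w$ walks that claim no spoke of this group. Within each non-retained $T_i$, use Lemma 4.2 to join the kept walks that stopped there to the spokes they claimed, in any pairing. Then follow the spokes to $N(H)$. All kept walks now reach $N(H)$ and avoid the retained sets $T_i$.

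For a retained cell, the ends of $m$ copies of its spokes form a port of width $w_i$. The recursive call prolongs $w_i$ of them, giving a link of width $w_i$. Conditions (N1)–(N3) hold.

*Completing the embedding.* At each cell $(T,B_T)$ that carries a hub, apply Lemma 4.3 with $W$ vertices of $B_T$. At most $2mW$ link edges arrive at this hub, and their ends in $N(T)$ have multiplicity $O(1)$. By Lemma 4.2 we can prolong them through $T$ to the terminals, at most $m$ to each. This gives (N4).

It remains to bound the load. A call on $(S,B)$ creates pieces of walks of total congestion $O(1)$, and it places its hubs on disjoint vertex sets. All of these lie in the region
$$(S\cup B)\setminus\bigcup_{i\text{ retained}}T_i.$$
The only exceptions are the members of its ports, which already lie on the walks being prolonged.

The retained cells are disjoint, and they lie in $S$. So a vertex belongs to the regions of at most two calls: one call, and a child call whose set $B_i$ contains it. The load is therefore $O(\sqrt{\log2W})$. ∎

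*Proof of Theorem 1.3.* By (3), every $W$-cell has $W\le9(\mathrm{tw}(G)+1)$. So $\Psi(V(G))$ has $O(\log(\mathrm{tw}(G)+2))$ nonzero terms. By Proposition 4.5, one of them is $\Omega(\mathrm{td}(G)/\log(\mathrm{tw}(G)+2))$. Now apply Proposition 4.6. ∎

## 5. A lower bound for formulas

Fix a $W$-network $\Gamma$ of rank $r$, with vertex set $V$ and edge weights $\omega$. Let $k=|V|$ and $\partial=\partial_\Gamma$, and let $\deg(v)$ be the weighted degree of $v$. For $U\subseteq V$, let $E(U)$ be the set of edges with an end in $U$. The number $q$ ranges over the positive integers for which every $q^{\omega(e)}$ is an integer.

A *labelling* $x$ gives each edge $e$ a value in $[q^{2\omega(e)}]$. We introduce a Boolean variable $(v,a)$ for each vertex $v$ and each labelling $a$ of the edges at $v$. An input is identified with the set of its true variables. For a labelling $x$, put
$$x_v:=(v,x|_{E(\{v\})}),\qquad x_U:=\{x_v:v\in U\}.$$
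The function $\mathrm{NET}_q(\Gamma)$ accepts an input $I$ if $x_V\subseteq I$ for some labelling $x$.

**Theorem 5.1.** *There is $\varepsilon=\varepsilon(\Gamma)>0$ such that, for all large $q$, every formula of depth at most $\varepsilon\log q$ computing $\mathrm{NET}_q(\Gamma)$ has size at least $q^{c_0Wr/5}$.*

We plant a random labelling in a random input. The output then depends on the planted variables of all vertices, and a join tree records how this dependence is assembled. A single gate rarely depends on a set of large boundary. Lemma 3.5 lets us accumulate this saving over the $r$ levels.

### 5.1. Sensitive labellings

Consider a formula for $\mathrm{NET}_q(\Gamma)$ of depth at most $\varepsilon\log q$. We may assume that its size is at most $q^{Wr}$. Replace each gate by a balanced tree of binary gates. The result has height $O(\log^2q)$, and each of its nodes computes a function that has a formula within the original bounds on size and depth. From now on we call all these nodes gates, including the leaves. Let $|g|$ be the number of leaves below $g$.

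Given an input $R$, a gate $g$ and $F\subseteq V$, let $\mathcal S(g,F)$ be the set of labellings $x$ for which the function
$$U\mapsto g(R\cup x_U)\qquad(U\subseteq F)$$
depends on every element of $F$. Membership in $\mathcal S(g,F)$ is determined by $x|_{E(F)}$.

For a set $\mathcal X$ of labellings, let $\Pr[\mathcal X\mid U]$ be the largest probability of $\mathcal X$ when the labels of $E(U)$ are fixed in some way and the others are uniformly random. This quantity is nondecreasing in $U$.

**Lemma 5.2.** *Let $\eta>0$. If $\varepsilon$ is small enough and $q$ is large enough, there is an input $R$ such that:*

1. *at least half of all labellings belong to $\mathcal S(g_{\mathrm{out}},V)$, where $g_{\mathrm{out}}$ is the output gate;*
2. *for every gate $g$ and all $F,U\subseteq V$,*
$$\Pr[\mathcal S(g,F)\mid U]\le q^{\,\eta-(\partial(U\cup F)-\partial(U))}.$$

*Proof.* Let $\theta=2^{k+2}$. Include each variable $i=(v,a)$ in $R$ independently with probability $p_i=q^{-\deg(v)}/\theta$.

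*Statement 1.* Fix $x$. Suppose that $R\cup x_U$ is accepted for some $U\ne V$. Then there are $U'\ne V$ and a labelling $y$ that agrees with $x$ on $E(U')$ and has $y_{V\setminus U'}\subseteq R$. For fixed $U'$, the expected number of such $y$ is
$$\theta^{-|V\setminus U'|}q^{-\partial(U')}\le1/\theta.$$
So with probability at least $3/4$, the input $R\cup x_U$ is accepted only for $U=V$. In that case $x\in\mathcal S(g_{\mathrm{out}},V)$. By Markov's inequality, statement 1 holds with probability at least $1/2$.

*Statement 2.* Fix a gate $g$ and a set $K$ of at most $k$ variables. Call a set $J$ of at most $k$ variables outside $K$ *sensitive* if the function $I\mapsto g(R\cup I)$, on subsets $I$ of $K\cup J$, depends on every variable of $J$. Sensitive sets are disjoint from $R$. We bound the moments of
$$Z(g,K):=\sum_{J\text{ sensitive}}\ \prod_{i\in J}p_i.$$

Let $p=q^{-\eta/(3k)}$. Generate $R$ in two steps. First keep each variable $i$ with probability $2p_i/(1-p)$ and set the others to 0. Then apply a $p$-random restriction to the kept variables. The variables set to 1 have the distribution of $R$. Let $Y$ be the set of free variables. Given $R$, each $i\notin R$ belongs to $Y$ independently with probability at least $pp_i$.

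For each $K'\subseteq K$, consider the function $I\mapsto g(R\cup K'\cup I)$ on subsets of $Y$. Let $L$ be the largest decision-tree depth of these functions. For small $\varepsilon$, the factor $(c_1(1+\frac{\log s}d))^d$ in Theorem 2.2, with $s=q^{Wr}$ and $d=\lceil\varepsilon\log q\rceil$, is at most $p^{-1/2}$. Hence
$$\Pr[L\ge\ell]\le2^kp^{\ell/2}.$$

Together, these functions depend on fewer than $2^{k+L}$ variables, and every sensitive $J\subseteq Y$ consists of such variables. Counting the sensitive subsets of $Y$ in expectation gives
$$p^kZ(g,K)\le\mathbb E\big[2^{(k+L)k}\bigm|R\big].$$
For every fixed integer $t\ge1$, Jensen's inequality and the tail bound on $L$ now give $\mathbb E[Z(g,K)^t]=O(q^{\eta t/3})$, with a constant that may depend on $t$. So $Z(g,K)>q^{2\eta/3}$ has probability $O(q^{-\eta t/3})$. There are $q^{O(1)}$ pairs $(g,K)$. Taking $t$ large, we find an $R$ that satisfies statement 1 and has $Z(g,K)\le q^{2\eta/3}$ for all pairs.

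Now fix $F$, $U$ and the labels of $E(U)$. These labels determine $K:=x_{F\cap U}$. Let $e_0$ be the weight of the edges inside $F\setminus U$. Let $e_1$ be the weight of those from $F\setminus U$ to $U$, and $e_2$ the weight of those from $F\setminus U$ to $V\setminus(U\cup F)$.

There are $q^{2e_0+2e_2}$ labellings of $E(F)\setminus E(U)$, and they give distinct sets $J=x_{F\setminus U}$. Each such set has $\prod_{i\in J}p_i\ge\theta^{-k}q^{-2e_0-e_1-e_2}$, and it is sensitive if $x\in\mathcal S(g,F)$. Therefore
$$\Pr[\mathcal S(g,F)\mid U]\le\theta^kq^{2\eta/3}q^{e_1-e_2}.$$
Since $e_2-e_1=\partial(U\cup F)-\partial(U)$, statement 2 follows for large $q$. ∎

### 5.2. Proof of Theorem 5.1

Put $\eta=c_0/4$ and $\gamma=c_0W/4$, and fix $R$ as in Lemma 5.2.

For a gate $g$ and a join tree $A$ we define sets of labellings $\mathcal A(g,A)$ and $\mathcal B(g,A)$. If $A$ is a leaf, let $\mathcal A(g,A)=\mathcal S(g,F_A)$. If $A$ has children $A_1,A_2$ and $g$ has children $g_1,g_2$, let
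$$\mathcal A(g,A)=\mathcal S(g,F_A)\cap\bigcap_{i=1,2}\big(\mathcal S(g_i,F_{A_i})\cap\mathcal B(g_i,A_i)\big).$$
In the remaining case, let $\mathcal A(g,A)=\emptyset$. Finally, let
$$\mathcal B(g,A)=\bigcup_{g'\le g}\mathcal A(g',A),$$
where $g'$ ranges over $g$ and the gates below it. These sets have three properties.

- **(a)** Membership in $\mathcal B(g,A)$ is determined by $x|_{E(F_A)}$.
- **(b)** $\mathcal B(g,A)\subseteq\mathcal B(g,D)$ for every node $D$ of $A$.
- **(c)** For $F\ne\emptyset$, every $x\in\mathcal S(g,F)$ lies in $\mathcal B(g,A)$ for some join tree $A$ with $F_A=F$.

Properties (a) and (b) are immediate. We prove (c) by induction on $g$. It is clear if $|F|=1$. Otherwise $g$ is not a leaf. Let $F_i$ be the set of elements on which $U\mapsto g_i(R\cup x_U)$, for $U\subseteq F$, depends. Then $F_1\cup F_2=F$ and $x\in\mathcal S(g_i,F_i)$. If some $F_i$ equals $F$, apply the induction hypothesis to $g_i$. Otherwise both sets are nonempty proper subsets of $F$, and we join the two trees given by the induction hypothesis.

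**Claim.** If $P$ is good of rank $\rho$ and $P\subseteq F_A$, then for every gate $g$,
$$\Pr[\mathcal B(g,A)\mid V\setminus P]\le|g|\,q^{-\gamma\rho}.$$

We use induction on $\rho$. Take $D$, $C$ and $j$ from Lemma 3.5. For a gate $g'\le g$, we give two bounds on
$$\alpha(g'):=\Pr[\mathcal A(g',D)\mid V\setminus P].$$

First, $\mathcal A(g',D)\subseteq\mathcal S(g'',F_C)$, where $g''$ is $g'$ or one of its children. Apply Lemma 5.2(2) with a set $U$ attaining $\sigma_P(C)$. This gives
$$\alpha(g')\le q^{\eta-c_0jW}=q^{\eta-4\gamma j}.\tag{6}$$

Second, we claim that
$$\alpha(g')\le\big(|g'|\,q^{-\gamma(\rho-j)}\big)^2.\tag{7}$$
This is trivial if $j\ge\rho$, which covers the base of the induction. Otherwise Lemma 3.5 provides a node $D'$ and good sets $P_1\subseteq P\cap F_{D'}$ and $P_2\subseteq(P\cap F_D)\setminus F_{D'}$ of rank $\rho-j$. By (b),
$$\mathcal A(g',D)\subseteq\mathcal B(g',D')\cap\mathcal B(g',D).$$
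The set $V\setminus P_2$ contains both $V\setminus P$ and $F_{D'}$. By (a), the labels of $E(V\setminus P_2)$ therefore determine the first of these two events. It follows that
$$\alpha(g')\le\Pr[\mathcal B(g',D')\mid V\setminus P_1]\cdot\Pr[\mathcal B(g',D)\mid V\setminus P_2].$$
The induction hypothesis now gives (7).

Taking the geometric mean of (6) and (7), and using $\gamma j\ge\eta$, we obtain
$$\alpha(g')\le|g'|\,q^{-\gamma\rho-\gamma j+\eta/2}\le|g'|\,q^{-\gamma\rho-\eta/2}.$$
The bound on the height gives $\sum_{g'\le g}|g'|=O(\log^2q)\,|g|\le q^{\eta/2}|g|$ for large $q$. By (b), the sets $\mathcal A(g',D)$ cover $\mathcal B(g,A)$. Summing over $g'$ proves the claim.

The set $V$ is good of rank $r$. Let $\tau$ be the number of join trees, which does not depend on $q$. Lemma 5.2(1), property (c) and the claim give
$$1/2\le\tau\,|g_{\mathrm{out}}|\,q^{-c_0Wr/4}.$$
For large $q$ this proves Theorem 5.1. ∎

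### 5.3. Proofs of Theorems 1.1 and 1.2

*Proof of Theorem 1.1.* The function $\mathrm{SUB}_n(G)$ depends on at least $n$ variables. With $c$ small enough, this settles all graphs whose tree-depth is below an absolute constant. For the other graphs, take a network $\Gamma$ and an embedding of load $L$ from Theorem 1.3.

Let $q$ be the largest admissible integer with $q^{2L}\le n$. All perfect $N$-th powers are admissible, where $N$ is a common denominator of the weights. Hence $q=\Theta(n^{1/(2L)})$.

For $u\in V(G)$, let $E_u$ be the set of edges of $\Gamma$ whose walks contain $u$. There are at most $n$ labellings of $E_u$, and we identify them with elements of $[n]$. In a formula for $\mathrm{SUB}_n(G)$, replace each variable $X_{(u,a),(u',a')}$ as follows.

- If $a$ and $a'$ are labellings that agree on $E_u\cap E_{u'}$, substitute a conjunction. It consists of the variables $(v,a|_{E(\{v\})})$ for all $v$ mapped to $u$, and $(v,a'|_{E(\{v\})})$ for all $v$ mapped to $u'$.
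- Otherwise substitute 0.

Every edge of $\Gamma$ is mapped to a walk. So local labellings that agree along all edges of $G$ are exactly the restrictions of a labelling of $\Gamma$. As $G$ has no isolated vertices, the new formula computes $\mathrm{NET}_q(\Gamma)$.

The depth has grown by at most one, and the size by a factor independent of $n$. By Theorem 5.1, for small $\varepsilon$ and large $n$ the original formula has size at least $n^{c_0Wr/(11L)}$. Finally, Theorem 1.3 gives
$$Wr/L=\Omega\big(\mathrm{td}(G)/\log^{3/2}(\mathrm{tw}(G)+2)\big).\qquad∎$$

*Proof of Theorem 1.2.* We use the standard reduction for cores [Gro07]. Let $\mathbf A$ be the core of $\varphi$, and let $G_0$ be $G$ without its isolated vertices. The graphs $G_0$ and $G$ have the same tree-depth and tree-width.

Given an input to $\mathrm{SUB}_n(G_0)$, define a structure $\mathbf B$ with universe $A\times[n]$. A tuple $((a_1,i_1),\dots,(a_t,i_t))$ belongs to a relation of $\mathbf B$ if:

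- $(a_1,\dots,a_t)$ belongs to the corresponding relation of $\mathbf A$;
- $i_j=i_l$ whenever $a_j=a_l$;
- $X_{(a_j,i_j),(a_l,i_l)}=1$ whenever $a_j\ne a_l$.

A homomorphism from $\mathbf A$ to $\mathbf B$, followed by the projection to $A$, is an automorphism of $\mathbf A$. So if a homomorphism exists, there is one of the form $a\mapsto(a,i_a)$. Hence $\mathbf B\models\varphi$ exactly if $\mathrm{SUB}_n(G_0)$ accepts.

Let $\psi$ define $\varphi$ with built-in relations and have quantifier rank $d$. Expand its quantifiers over $A\times[n]$ and replace built-in atoms by their truth values. This gives formulas for $\mathrm{SUB}_n(G_0)$ of bounded depth and size $O(n^d)$. Theorem 1.1 yields the bound on $d$. ∎

## 6. Summary and future directions

We have shown that tree-depth determines two costs of a conjunctive query up to a factor $O(\log^{3/2}\mathrm{tw})$: the exponent of its formula size in sublogarithmic depth (Theorem 1.1), and its quantifier rank in the presence of built-in relations (Theorem 1.2). In these models the recursive model-checker is nearly optimal for every query, without any complexity assumption.

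We have not proved the conjecture of [KR23] with a constant factor. The remaining loss has two sources. A factor $\log\mathrm{tw}$ comes from selecting a single term of $\Psi$, and might be avoided by networks whose width varies between levels. A factor $\sqrt{\log\mathrm{tw}}$ comes from Lemma 4.3. Rosenthal's average-case upper bound for hypercubes [Rsn19] suggests that removing this factor requires inputs other than product distributions.

For unrestricted space the question is open. Theorem 1.3 and the reduction in Section 5.3 do not depend on the model of computation, so it would be enough to treat networks. Does some natural hypothesis, in the spirit of the optimality of Savitch's Theorem used in [CEM19], imply that $\mathrm{NET}_q(\Gamma)$ requires space $\Omega(Wr\log q)$?

## References

[ARV09] S. Arora, S. Rao, U. Vazirani. Expander flows, geometric embeddings and graph partitioning. *J. ACM* 56(2), 2009.

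[CC16] C. Chekuri, J. Chuzhoy. Polynomial bounds for the grid-minor theorem. *J. ACM* 63(5), 2016.

[CEM19] Y. Chen, M. Elberfeld, M. Müller. The parameterized space complexity of model-checking bounded variable first-order logic. *Log. Methods Comput. Sci.* 15(3), 2019.

[CM15] H. Chen, M. Müller. The fine classification of conjunctive queries and parameterized logarithmic space. *ACM Trans. Comput. Theory* 7(2), 2015.

[CNP21] W. Czerwiński, W. Nadara, M. Pilipczuk. Improved bounds for the excluded-minor approximation of treedepth. *SIAM J. Discrete Math.* 35(2), 2021.

[FHL08] U. Feige, M. Hajiaghayi, J. R. Lee. Improved approximation algorithms for minimum weight vertex separators. *SIAM J. Comput.* 38(2), 2008.

[Gro07] M. Grohe. The complexity of homomorphism and constraint satisfaction problems seen from the other side. *J. ACM* 54(1), 2007.

[HMS23] P. Harsha, T. Molli, A. Shankar. Criticality of AC⁰-formulae. *CCC*, 2023. arXiv:2212.08397.

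[KR18] K. Kawarabayashi, B. Rossman. A polynomial excluded-minor approximation of treedepth. *SODA*, 2018.

[KR23] D. Kush, B. Rossman. Tree-depth and the formula complexity of subgraph isomorphism. *SIAM J. Comput.* 52(1), 2023.

[LRR17] Y. Li, A. Razborov, B. Rossman. On the AC⁰ complexity of subgraph isomorphism. *SIAM J. Comput.* 46(3), 2017.

[Mar10] D. Marx. Can you beat treewidth? *Theory of Computing* 6, 2010.

[Ros18a] B. Rossman. Formulas versus circuits for small distance connectivity. *SIAM J. Comput.* 47(5), 2018.

[Ros18b] B. Rossman. Lower bounds for subgraph isomorphism. *Proc. ICM*, 2018.

[Ros25] B. Rossman. Equi-rank homomorphism preservation theorem on finite structures. *CSL*, 2025.

[Rsn19] G. Rosenthal. Beating treewidth for average-case subgraph isomorphism. *IPEC*, 2019.
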